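\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\tc{t_{\mathsf c}}
\newcommand\eps{\varepsilon}
\newcommand\ga{\alpha}
\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\dd{\,\mathrm d}
\newcommand\ett[1]{\mathbf 1[#1]}
\newcommand\norm[1]{\|#1\|}

\begin{document}
\title{Explosive percolation happens at a Gaussian time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical window of the explosive percolation process of
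da Costa, Dorogovtsev, Goltsev and Mendes, for every sufficiently large
fixed number of choices. The largest component grows from $n^{1/2+\gd}$
to $n^{1-\gd}$ vertices within $o(\sqrt n)$ steps. The step at which this
happens is asymptotically normal, with standard deviation of order
$\sqrt n$. Thus the transition is much sharper than its own fluctuations,
in contrast to the Erd\H os--R\'enyi and Bohman--Frieze processes. We also
prove the predicted scaling relations, up to constant factors, without
assuming a scaling hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Let $C_1$ denote the order of the largest component of a graph on $n$
vertices. In the Erd\H os--R\'enyi process a giant component is born after
about $n/2$ steps \cite{ER}. The birth takes place in a window of order
$n^{2/3}$ steps, throughout which $C_1$ is of order $n^{2/3}$
\cite{Bol,Luc,Ald}. Janson and Spencer \cite{JS} showed that the giant of
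the Bohman--Frieze process initially grows at a linear rate, as in the
classical case. They suggested that many processes belong to this
universality class, and contrasted them with the product rule of
\cite{ADS}. It is now known that every bounded-size rule has the
Erd\H os--R\'enyi critical window \cite{BBW,RW4}.

Much less is known about \emph{explosive} rules, which always favour smaller
components. Achlioptas, D'Souza and Spencer \cite{ADS} conjectured that for
the product rule $C_1$ jumps from $\sqrt n$ to $n/2$ in $O(n^{2/3})$ steps.
Riordan and Warnke \cite{RW1} proved that, on the contrary, every such
transition is continuous. This leaves open what does happen near the
critical time. Simulations show that $C_1$ has a two-humped distribution
there \cite{G}, and that the time of the transition fluctuates by order
$\sqrt n$ steps \cite{LKP,Fan}. Li, Wang and Deng \cite{LWD} proposed, on
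numerical and heuristic grounds, that this time is asymptotically Gaussian
and that each sample passes through the transition in a far shorter window.

We prove this picture for the \emph{minimum rule} of da Costa, Dorogovtsev,
Goltsev and Mendes \cite{dC1,dC2} with many choices. Fix an integer $m$ and
let $G_0$ be the empty graph on $n$ vertices. To obtain $G_{i+1}$ from
$G_i$, draw two lists of $m$ independent uniform vertices. From each list
select the vertex in the smallest component (the first one, in case of a
tie), and join the two selected vertices. For $m=1$ this is the
Erd\H os--R\'enyi process.

Our main result, Theorem~\ref{Tmain}, says the following for any $\gd>0$
and all large $m$. The first step at which $C_1\ge n^{1-\gd}$ is
$\tc n+\sigma\sqrt n\,Z_n$, where $Z_n$ is asymptotically standard normal
and $0<\sigma<\infty$. Only $o(\sqrt n)$ steps earlier, $C_1$ is still below
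$n^{1/2+\gd}$. We know of no earlier limit law for the time of the
transition of an explosive rule. Along the way we obtain the scaling
relations of \cite{dC2} (Theorem~\ref{Tscal}). These were derived in
\cite{dC2}, and by Hoagland and Durrett \cite{HD}, under an unproved scaling
hypothesis.

We borrow from \cite{SW,JS,RW2} the idea of stopping the process before the
transition and restarting it from the graph obtained so far, over shorter
and shorter intervals. For an explosive rule there is no approximating
Erd\H os--R\'enyi process to restart with. Instead we show that the limiting
differential equation preserves stochastic order, and deduce that it has an
invariant set of distributions. On this set the critical time is a Lipschitz
function of the initial distribution. A minorization argument of Doeblin's
type shows that it is also differentiable along the limiting trajectory. The
critical time predicted from the current graph is then nearly a martingale,
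and almost all of its variance is accumulated well before the transition.

The restriction to large $m$ is a real limitation, and the bound on $m$ that
our proof gives is enormous. We do not treat $m=2$ or the product rule, and
we do not prove that critical exponents exist.

Sections \ref{Srate} and \ref{Stime} contain the results and Sections
\ref{Spf1}--\ref{Spf3} the proofs. We write w.h.p.\ for ``with probability
tending to 1 as $n\to\infty$'', and $f\asymp g$ if $f/g$ is bounded above
and below by positive constants, which may depend on $m$.

\section{The rate equation with an initial graph}\label{Srate}

A \emph{profile} is a function $F(x)=\mu(x,\infty)$, $x\ge0$, where $\mu$ is
a probability measure on $\{1,2,\dots\}$ whose mean
$s(F):=\int_0^\infty F(x)\dd x$ is finite. The profile of a graph gives the
proportion of vertices in components of order greater than $x$; then $s(F)$
is the susceptibility.

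Put $Q:=F^m$. Let $Y,Y_1,Y_2$ be independent with $\P(Y>x)=Q(x)$, and let
$q_y:=\P(Y=y)$. The orders of the two selected components are distributed as
$Y_1,Y_2$. Joining distinct components of orders $y_1,y_2$ increases $nF(x)$
by
\begin{equation}\label{jump}
 y_1\ett{y_1\le x<y_1+y_2}+y_2\ett{y_2\le x<y_1+y_2}.
\end{equation}
Letting time $t$ correspond to step $\lfloor nt\rfloor$, we are led to the
\emph{rate equation}
\begin{equation}\label{rate}
 \partial_tF(x,t)=J(x,t),\qquad J(x):=2\E[Y_1;\,Y_1\le x<Y_1+Y_2].
\end{equation}
Equivalently, $\dot\mu_k=k\sum_{i+j=k}q_iq_j-2kq_k$, as in \cite{dC2}. Here
$J(k)$ is a polynomial in $F(1),\dots,F(k)$, and $q_k\le m\mu_k$. So every
initial profile gives a unique solution for all $t\ge0$. It is increasing in
$t$, and is the tail of a probability measure on $\{1,2,\dots,\infty\}$. We
write $s(t)$ for $s(F(\cdot,t))$, and define the \emph{blow-up time} of the
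initial profile by
\[
 T(F):=\sup\{t:s(t)<\infty\}.
\]

Let $F^0$ be the solution starting from the empty graph, that is, from
$\ett{x<1}$. Let $\tc$ be its blow-up time and
$\rho(t):=\lim_{x\to\infty}F^0(x,t)$. By \cite[Theorem 1]{RW3} (see also
\cite{RW1}), for fixed $t$ the profile of $G_{\lfloor nt\rfloor}$ converges
pointwise to $F^0(\cdot,t)$ in probability, and
$C_1(G_{\lfloor nt\rfloor})/n\to\rho(t)$ in probability.

Throughout the paper
\[
 \eps:=e^{-c_0m},\qquad \theta:=6\eps,\qquad b:=m\theta,
\]
where $c_0>0$ is a small absolute constant fixed in the proof of
Lemma~\ref{Lepoch}.

\begin{theorem}\label{Tscal}
Let $m$ be sufficiently large. Then $0<\tc<\infty$, $\rho(t)=0$ for $t<\tc$,
and $\rho(t)>0$ for $t>\tc$. For small $u>0$ we have
$\rho(\tc+u)\ge u^{3\theta}$ and
\begin{align*}
 s\bigl(F^0(\cdot,\tc-u)\bigr)&\asymp u^{-1}\rho(\tc+u)^{2-2m},\\
 F^0(x,\tc)&\asymp\rho(\tc+u)\qquad\text{for }x=u^{-1}\rho(\tc+u)^{1-2m}.
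\end{align*}
\end{theorem}

\begin{remark}
If $\rho(\tc+u)=u^{\beta+o(1)}$, it follows that the susceptibility has
exponent $1+(2m-2)\beta$ and the critical tail has exponent
$\beta/(1+(2m-1)\beta)$, as predicted in \cite{dC2}. It also follows that
$\beta$ is exponentially small in $m$, as suggested in \cite{HD}.
\end{remark}

We next describe the invariant set. Let $K\ge1/2$, $3/2\le B\le2$ and
$1-2\eps\le\gl\le1-\eps$. A profile is \emph{$(K,B,\gl)$-regular} if
\begin{align}
 F(x)&\ge\gl F(x/B),\qquad 0\le x\le K,\label{R1}\\
 s(F)&\le300KF(K).\label{R2}
\end{align}
Informally, the large components have order about $K$, and each smaller
scale carries very little mass. For given parameters the regular profiles
form a convex set. The empty graph is $(1/2,2,1-\eps)$-regular.

\begin{theorem}\label{Tdiff}
Let $m$ be sufficiently large.

\textup{(i)} There is a constant $C=C(m)$ such that any two
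$(K,B,\gl)$-regular profiles satisfy
\[
 |T(\tilde F)-T(F)|\le CK^{-9/10}\sum_{k\ge1}\frac{|\tilde F(k)-F(k)|}{k}.
\]

\textup{(ii)} There is a function $\eta(k,t)\ge0$, $k\ge1$, $0\le t<\tc$,
with the following property. Let $F=F^0(\cdot,t)$. Suppose that
$F_n\to F$ pointwise, and that for each $n$ the profiles $F_n$ and $F$ are
regular with common parameters. Then, with $D_n:=F_n-F$,
\[
 T(F_n)-T(F)=-\sum_k\eta(k,t)D_n(k)+o\Bigl(\sum_k|D_n(k)|\Bigr).
\]
\end{theorem}

\section{The explosion time}\label{Stime}

For $0<a<1$ let
\[
 S_n(a):=\min\{i:C_1(G_i)\ge n^a\}.
\]
With $\eta$ as in Theorem~\ref{Tdiff}, define
\begin{equation}\label{Delta}
 \Delta_t(y_1,y_2):=y_1\sum_{y_1\le k<y_1+y_2}\eta(k,t)
 +y_2\sum_{y_2\le k<y_1+y_2}\eta(k,t).
\end{equation}
By \eqref{jump}, this is the number of steps by which a merger of components
of orders $y_1,y_2$ at time $t$ brings the transition forward, to first
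order. Put
\begin{equation}\label{sigma}
 \sigma^2:=\int_0^{\tc}\Var\Delta_t(Y_1,Y_2)\dd t,
\end{equation}
where $Y_1,Y_2$ are taken for the profile $F^0(\cdot,t)$.

\begin{theorem}\label{Tmain}
Let $0<\gd\le1/6$ and let $m\ge m_0(\gd)$ be fixed. Then $0<\sigma<\infty$,
and the following hold as $n\to\infty$.

\textup{(i)} For every fixed $a\in[1/2+\gd,1-\gd]$,
\[
 \frac{S_n(a)-\tc n}{\sqrt n}\overset{\mathrm d}{\longrightarrow}
 N(0,\sigma^2).
\]

\textup{(ii)} There is $c>0$ such that, for every fixed
$a\in[\gd,1-2\gd]$, w.h.p.
\[
 cn^{1-a}\le S_n(1-\gd)-S_n(a)\le n^{1-a+\gd/2}.
\]
\end{theorem}

Taking $a=1/2\pm\gd$ in (ii), and using (i), we obtain the two humps.

\begin{corollary}
Let $\gd$ and $m$ be as above, let $x$ be a fixed real number, and let
$C_1=C_1(G_{\lfloor\tc n+x\sqrt n\rfloor})$. With $\Phi$ the standard normal
distribution function,
\begin{align*}
 \P(C_1\ge n^{1-\gd})&\to\Phi(x/\sigma),\\
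 \P(n^{1/2-\gd}\le C_1<n^{1/2+\gd})&\to1-\Phi(x/\sigma).
\end{align*}
In particular, at the critical time each alternative has limiting
probability $1/2$.
\end{corollary}

\begin{remark}
By (ii), $C_1$ passes from $\sqrt n$ to $n^{1-\gd}$ in at most
$n^{1/2+\gd/2}$ steps. For $m=1$ the same passage takes order $n^{1-\gd}$
steps. So the minimum rule with many choices comes close to the behaviour
conjectured in \cite{ADS}. By \cite{RW1}, $n^{1-\gd}$ cannot be replaced by
a fixed multiple of $n$.
\end{remark}

\section{Proof of Theorem \ref{Tscal}}\label{Spf1}

From now on $m$ is large. Until the end of the proof of Lemma~\ref{Ldual},
constants $C$ and implicit constants are absolute, and $o(1)$ refers to
$m\to\infty$.

We start with two identities. For an interval $I$,
\begin{equation}\label{intJ}
 \int_IJ=2\E\bigl[Y_1\,|I\cap[Y_1,Y_1+Y_2)|\bigr].
\end{equation}
Taking $I=[0,R]$ gives $\frac{\mathrm d}{\mathrm dt}\int_0^RF\le
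2(\int_0^RF)^2$. Hence $T>0$, and $s$ is continuous on $[0,T)$ and tends to
infinity at $T$ if $T<\infty$. Moreover $\dot s=2(\E Y)^2$ on $[0,T)$.

Next, $J(x)=2\int_{(0,x]}yQ(x-y)\,q(\mathrm dy)$ is quadratic in $Q$, and
this formula makes sense for the tail $Q$ of any finite measure $q$ on
$(0,\infty]$. For two such tails put $E=\tilde Q-Q$ and
$\bar Q=(Q+\tilde Q)/2$. Polarization and an integration by parts give
\begin{multline}\label{diff}
 \tilde J(x)-J(x)=2x\int_{(0,x]}E(x-y)\,\bar q(\mathrm dy)-2x\bar Q(0)E(x)\\
 +2\int_0^xE(y)\bar Q(x-y)\dd y.
\end{multline}
Only the diagonal term has a negative sign. This is the order preservation
mentioned in the introduction.

\begin{lemma}\label{Lcomp}
If a solution of \eqref{rate} satisfies \eqref{R1} at some time, then it
satisfies \eqref{R1} at all later times.
\end{lemma}

\begin{proof}
Let $\tilde F(x,t):=\gl F(x/B,t)$. Since $B\gl^{2m-1}\ge1$,
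\[
 \tilde J(x)=B\gl^{2m}J(x/B)\ge\gl J(x/B)=\partial_t\tilde F(x).
\]
Let $d(t):=\sup_{x\le K}(\tilde F-F)_+$. If $x\le K$ and
$\tilde F(x)>F(x)$, then \eqref{diff} gives
$\partial_t(\tilde F-F)(x)\le4mKd(t)$. By Gronwall's inequality $d$ remains
zero.
\end{proof}

Iterating \eqref{R1}, and using $\gl^{-1}\le B^\theta$, we get
\begin{equation}\label{power}
 F(x)\le(2K/x)^\theta F(K),\quad 0<x\le K;
 \qquad F(K)\ge(2K)^{-\theta}.
\end{equation}
The second bound follows from the first because $F=1$ on $[0,1)$.

The next lemma shows that regularity propagates to larger scales. Let
$c_1:=2\cdot10^{-6}$.

\begin{lemma}\label{Lepoch}
Let $F(\cdot,0)$ be $(K,B,\gl)$-regular, and put
\[
 \ga:=F(K,0),\qquad \tau:=K^{-1}\ga^{1-2m},\qquad
 \bar\ga:=(1+\eps m^{2/3})\ga.
\]
Then $F(K,t)\le\bar\ga$ for $t\le50\tau$. Further, there is
$t_1\in[c_1\tau,4\tau]$ such that $s(t_1)\le400\ga K$,
$F(3K/2,t_1)\ge(1-\eps)\ga$, and $F(\cdot,t_1)$ is $(3K/2,B,\gl)$-regular,
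with $280$ in place of $300$ in \eqref{R2}.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lcomp}, \eqref{power} holds at all times. Also
$Q(K,t)\ge\ga^m$ for all $t$.

\emph{Step 1: little mass arrives from below.}
Let $a=F(K,t)$, $k=K/\sqrt m$ and $I=k^{-1}\int_0^kF$. By \eqref{power},
\[
 a\le I\le\bigl(1+O(\eps\log m)\bigr)a,\qquad
 \int_0^kQ=\bigl(1+O(m\eps\log m)\bigr)ka^m.
\]
Thus $\E[Y;Y\le k]\le\int_0^k(Q-a^m)=O(m\eps\log m)ka^m$. By \eqref{intJ},
\[
 \dot I\le\frac2k\E[Y;Y\le k]\,\E[Y\wedge k]
 =O(\eps\sqrt m\log m)Ka^{2m}.
\]
As long as $a\le(1+1/m)\ga$, this is $O(\eps\sqrt m\log m)\ga/\tau$. The
first assertion follows. Note that $\bar\ga^m=(1+o(1))\ga^m$, so for
$t\le50\tau$,
\begin{equation}\label{EY}
 \E Y\le\int_0^{2K}Q+F(2K)^{m-1}s\le3K\ga^m+F(2K)^{m-1}s.
\end{equation}

\emph{Step 2: most of the mass passes $2K$.}
Let $t_A$ be the first time at which $F(2K,t)\ge(1-12/m)\ga$. Before $t_A$ we
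have $\P(K<Y\le2K)\ge\ga^m/2$, so \eqref{intJ} gives
\[
 \int_K^{3K}J\ge K^2\ga^{2m}=\ga K/\tau.
\]
Since $\int_K^{3K}F\le2K\bar\ga<3\ga K$, it follows that $t_A\le3\tau$.

Before $t_A$ we also have $F(2K)^{m-1}\le e^{-6}\ga^{m-1}$. So while
$s\le400\ga K$, \eqref{EY} gives $\E Y\le4K\ga^m$ and
$\dot s\le32\ga K/\tau$. Hence $s(t_A)\le396\ga K$. After $t_A$, while
$s\le400\ga K$, we have $\E Y\le500K\ga^m$ and
$\dot s\le5\cdot10^5\ga K/\tau$. Thus $s\le400\ga K$ up to time
$t_A+2c_1\tau$.

\emph{Step 3: the remainder is cleared quickly.}
For $t\ge t_A$ and $x\le x'\le2K$,
\begin{equation}\label{fast}
 Q(x)-Q(x')\ge e^{-13}m\ga^{m-1}\bigl(F(x)-F(x')\bigr).
\end{equation}
Let $\Psi:=\int_K^{2K}(\bar\ga-F)$. By \eqref{intJ} and \eqref{fast},
\begin{align*}
 -\dot\Psi&\ge2\ga^m\E[Y(2K-Y);\,K<Y\le2K]\\
 &\ge2K\ga^m\int_K^{2K}\bigl(Q(K)-Q(x)\bigr)\dd x
 \ge\frac{2e^{-13}m}{\tau}\bigl(\Psi-K(\bar\ga-\ga)\bigr).
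\end{align*}
We fix $c_0:=2e^{-13}c_1$. Then $\Psi=O(\eps m^{2/3})\ga K$ at time
$t_B:=t_A+c_1\tau$. By \eqref{power} and Step 1, the increase of
$\int_0^{2K}F$ between $t_B$ and $t_B+c_1\tau$ is at most
\[
 \Psi(t_B)+\int_0^K\bigl((2K/x)^\theta\bar\ga-\ga\bigr)\dd x
 =O(\eps m^{2/3})\ga K.
\]
So at some time $t_1$ in this interval,
$\int_0^{2K}J=O(\eps m^{2/3})\ga K/\tau$. On the other hand, \eqref{intJ} and
\eqref{fast} give
\[
 \int_0^{2K}J\ge\frac{K^2\ga^m}{2}\P\Bigl(\frac K2<Y\le\frac{3K}2\Bigr)
 \ge\frac{e^{-13}mK}{2\tau}\bigl(F(K/2)-F(3K/2)\bigr).
\]
Therefore, at time $t_1$,
\[
 F(K/2)-F(3K/2)=O(\eps m^{-1/3})\ga\le\eps F(K/2).
\]
This gives $F(3K/2)\ge(1-\eps)\ga$. It also gives \eqref{R1} for
$K<x\le3K/2$, since then $x/B\ge K/2$. Finally,
$400\ga K\le280(3K/2)F(3K/2)$.
\end{proof}

Apply the lemma repeatedly, starting from any regular profile. This gives
times $0=t_0<t_1<\dotsb$. We call $[t_j,t_{j+1}]$ the $j$th \emph{epoch},
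and put
\[
 K_j:=(3/2)^jK,\qquad \ga_j:=F(K_j,t_j),\qquad
 \tau_j:=K_j^{-1}\ga_j^{1-2m}.
\]
Since $(\ga_{j+1}/\ga_j)^{2m}=1+o(1)$, both $\tau_j$ and $\tau_j/\ga_j$ are
divided by a factor in $[1.4,1.6]$ in each epoch. Since
$s(t_j)\ge\ga_jK_j\to\infty$, we have $T=\lim t_j$. Together with
\eqref{power}, this gives
\begin{equation}\label{taus}
 c_1\tau_j\le T-t_j\le14\tau_j,\qquad
 K_j^{-1}\le\tau_j\le\tau_j/\ga_j\le CK_j^{-1+2b}.
\end{equation}
Within an epoch we drop the index $j$. Then $F(K)\ge\ga$, and by
\eqref{power} and the bound $F(x)\le s/x$, we have for all $x>0$
\begin{equation}\label{bounds}
\begin{gathered}
 F(x)^{m-1}\le C\ga^{m-1}(1\vee K/x)^b,\qquad
 Q(x)\le C\ga^m(1\vee K/x)^b,\\
 s\le C\ga K,\qquad xF(x)^{m-1}\le CK\ga^{m-1},\qquad \E Y\le CK\ga^m.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tscal}]
Use the epochs of $F^0$. They show that $0<\tc<\infty$, and $\rho=0$ before
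$\tc$ because $s$ is finite. Given small $u$, choose $j$ with
$5\tau_j\le u\le8\tau_j$. Then $t_j+5\tau_j\le\tc+u\le t_j+22\tau_j$, so
Lemma~\ref{Lepoch} gives
\[
 \rho(\tc+u)\le2\ga_j,\qquad \ga_j\le F^0(K_j,\tc)\le2\ga_j.
\]
For a lower bound on $\rho$ we use \cite[Lemma 4]{RW1}. For fixed $k$ and
$\ga$, it states that w.h.p.\ the following holds at every step $i\le n^2$:
if at least $\ga n$ vertices lie in components of order at least $k$, then
$C_1>\ga n/(2m)^2$ after a further $\lceil4n/(k\ga^{2m-1})\rceil$ steps. We
apply it at time $t_j$, with $k=\lfloor K_j\rfloor+1$ and $\ga$ slightly less
than $\ga_j$. This yields $\rho(\tc+u)\ge\ga_j/(8m^2)$.

Thus $\rho(\tc+u)\asymp\ga_j$ and $u\asymp\tau_j$. By \eqref{taus}, the time
$\tc-u$ lies within boundedly many epochs of the $j$th, so
$s(\tc-u)\asymp\ga_jK_j=\tau_j^{-1}\ga_j^{2-2m}$. The number $x$ in the
theorem satisfies $x\asymp K_j$, so $F^0(x,\tc)\asymp\ga_j$. Finally
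$K_j=O(u^{-2})$ by \eqref{taus}, and $\ga_j\ge(2K_j)^{-\theta}$ gives the
lower bound on $\rho$.
\end{proof}

\section{Proof of Theorem \ref{Tdiff}}\label{Spf2}

\subsection{The dual equation}
Let $F$ be a solution starting from a regular profile, and put
$h:=mF^{m-1}$. By \eqref{diff}, the linearization of \eqref{rate} acts on
sequences $f$ with $f(0)=0$ by
\begin{equation}\label{L}
 \cL f(k)=2k\Bigl(\sum_{y\le k}q_y\,(hf)(k-y)-(hf)(k)\Bigr)
 +2\sum_{j<k}Q(k-1-j)\,(hf)(j).
\end{equation}
Consider the adjoint equation $-\dot\eta=\cL^*\eta$. In terms of
$\zeta(k):=k\eta(k)$ and $r(k):=2kh(k)$, it reads, for $k\ge1$,
\begin{equation}\label{dual}
\begin{gathered}
 -\dot\zeta(k)=r(k)\sum_yq_y\bigl(\zeta(k+y)-\zeta(k)\bigr)+A(k),\\
 A(k):=r(k)\sum_{v\ge0}Q(v)\,\eta(k+1+v).
\end{gathered}
\end{equation}
Put $Z:=\sup_k|\zeta(k)|$ and $\Sigma:=\sum_k|\eta(k)|$. Since
$r\le2ms$ and $\sum_kh(k)\le ms$, the operator $\cL^*$ is bounded in the norm
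$Z+\Sigma$, uniformly on compact subintervals of $[0,T)$. So \eqref{dual} can
be solved backwards in time in this norm. Its off-diagonal coefficients are
non-negative, so it preserves non-negativity. It also preserves the property
of being supported on $\{k<R\}$. We call a non-negative solution with
$Z+\Sigma$ locally bounded a \emph{dual solution}.

Let $X$ be the Markov chain that jumps from $k$ to $k+y$ at rate $r(k)q_y$.
By Duhamel's formula, if $X_t=k$ and $t<t'$, then
\begin{equation}\label{duh}
 \zeta(k,t)=\E\zeta(X_{t'},t')+\E\int_t^{t'}A(X_u,u)\dd u.
\end{equation}

Define $\Delta$ from a dual solution by \eqref{Delta}, with $\eta(0):=0$.
The first sum in \eqref{Delta} has $y_2$ terms, each at most $Z/y_1$. Hence,
by symmetry,
\begin{equation}\label{Dbound}
 0\le\Delta(y_1,y_2)\le(y_1\wedge y_2)(Z+\Sigma).
\end{equation}
Since $\dot J=\cL J$, the quantity
\[
 \omega:=\sum_k\eta(k)J(k)=\E\Delta(Y_1,Y_2)
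\]
does not depend on time.

\begin{lemma}\label{Ldual}
Let $\eta$ be a dual solution and $W:=\Sigma+m^{-2}Z$. If $t\le t'$ lie in
epochs $j$ and $i$, respectively, then
\[
 W(t)\le Cm\omega\,\tau_j/\ga_j+1.01^{\,i-j+1}W(t').
\]
\end{lemma}

\begin{proof}
We work within one epoch. Let $H(y):=\E\Delta(y,Y)\ge0$, so that $H(0)=0$ and
$\E H(Y)=\omega$. Directly from \eqref{Delta},
\[
 \Delta(k+1,y)-\Delta(k,y)=\zeta(k+y)-\zeta(k)+\sum_{0\le v<y}\eta(k+1+v).
\]
Thus \eqref{dual} says that $-\dot\eta(k)=2h(k)(H(k+1)-H(k))$. Let $Y'$ have
tail $F^{m-1}$. Summing over $k\ge1$ gives $-\dot\Sigma\le2m\E H(Y')$.

Now $\P(Y'=y)\le q_y/F(y-1)$, and $\P(F(Y'-1)\le\ga/2)\le(\ga/2)^{m-1}$. Also
$H\le(Z+\Sigma)\E Y$ by \eqref{Dbound}. Using \eqref{bounds}, we obtain
\begin{equation}\label{Sig}
 -\dot\Sigma\le4m\omega/\ga+Cm2^{-m}(Z+\Sigma)/\tau.
\end{equation}

Next we bound $A(k)$. We have $r(k)\le CmK\ga^{m-1}$, and $Q(v)\le C\ga^m$
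when $v+1>K/m^4$. So these $v$ contribute at most $Cm\Sigma/\tau$. For every
$v$, \eqref{bounds} gives
\begin{equation}\label{kernel}
 \frac{r(k)}{k+1+v}\le Cm\ga^{m-1}\Bigl(1\vee\frac K{v+1}\Bigr)^b,
 \qquad Q(v)\le C\ga^m\Bigl(1\vee\frac K{v+1}\Bigr)^b,
\end{equation}
where we used $k/(k+1+v)\le(k/(k+1+v))^b$. So the terms with
$v+1\le K/m^4$ contribute at most
\[
 Cm\ga^{2m-1}Z\int_0^{K/m^4}(K/x)^{2b}\dd x\le Cm^{-3}Z/\tau.
\]
By \eqref{duh}, $-\dot Z\le C(m\Sigma+m^{-3}Z)/\tau$ in the integrated sense.
Together with \eqref{Sig}, this gives
\[
 -\dot W\le4m\omega/\ga+CW/(m\tau).
\]
An epoch has length at most $4\tau$. Going backwards through it therefore
multiplies $W$ by at most $1.01$ and adds at most $Cm\omega\tau/\ga$. The
result follows because $\tau_j/\ga_j$ decreases by a factor at least $1.4$ in
each epoch.
\end{proof}

In the rest of the paper, constants $c,C>0$ and implicit constants may
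depend on $m$.

\subsection{The Lipschitz bound}
Fix $K$ and let $R$ be a large integer. For a $(K,B,\gl)$-regular profile,
let $T_R(F)$ be the first time at which $\sum_{k<R}F(k,t)=R^{0.9}$.

If $K_j\le R$, this sum is at least $\ga_jK_j\ge cK_j^{0.99}$ at time $t_j$.
In epoch $j$ it is at most $400\ga_jK_j$. So $T_R$ lies in an epoch $i$ with
$R^{0.9}/400\le K_i\le R^{0.95}$. By \eqref{taus}, $T_R\to T$ uniformly as
$R\to\infty$. At time $T_R$ we have
$\P(K_i<Y\le R/2)\ge\ga_i^m-(2s/R)^m\ge\ga_i^m/2$. Hence \eqref{intJ} gives
\[
 \omega_R:=\sum_{k<R}J(k,T_R)\ge K_i^2\ga_i^{2m}\ge cR^{1.79}.
\]

Let $\eta^R$ be the dual solution on $[0,T_R]$ with terminal value
$\ett{k<R}/\omega_R$. It has $\omega=1$. The first $R-1$ coordinates of
\eqref{rate} form a closed polynomial system. By the implicit function
theorem, $T_R$ is therefore a smooth function of the initial values, and
\begin{equation}\label{grad}
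 \partial T_R/\partial F(k)=-\eta^R(k,0).
\end{equation}
We have $W(T_R)\le2R/\omega_R$ and $1.01^i\le CR^{0.03}$. So
Lemma~\ref{Ldual} shows that, in epoch $j$,
\begin{equation}\label{WR}
 W(t)\le C\tau_j/\ga_j+CR^{-0.7}.
\end{equation}
In particular $k\eta^R(k,0)\le CK^{-9/10}+CR^{-0.7}$, by \eqref{taus}. Now
integrate \eqref{grad} along the segment from $F$ to $\tilde F$, which
consists of regular profiles, and let $R\to\infty$. This proves
Theorem~\ref{Tdiff}(i).

\subsection{The derivative}
Let $\cP$ be the set of dual solutions along $F^0$ on $[0,\tc)$ with
$\omega=1$ and $W(t)=O((\tc-t)^{1/2})$. Let $t'\to\tc$ in Lemma~\ref{Ldual}.
Since $1.01<\sqrt{1.4}$, we see that every $\eta\in\cP$ satisfies
\begin{equation}\label{unif}
 Z+\Sigma\le C\tau/\ga=C/(K\ga^{2m})
\end{equation}
in each epoch, with a constant that does not depend on $\eta$.

\begin{lemma}\label{Luniq}
The set $\cP$ has at most one element.
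\end{lemma}

\begin{proof}
We find a common lower bound for all $\eta\in\cP$. The constants below
depend neither on $\eta$ nor on the epoch.

\emph{Step 1: $\eta$ has mass at the current scale.}
Let $\gamma\in(0,1)$ be small. By \eqref{bounds} and $F(x)\le s/x$,
\begin{align*}
 \E[Y_1\wedge Y_2;\,Y_1\wedge Y_2\le\gamma K]&\le\int_0^{\gamma K}Q^2
 \le C\gamma^{1/2}K\ga^{2m},\\
 \E[Y_1\wedge Y_2;\,Y_1\vee Y_2>K/\gamma]&\le2Q(K/\gamma)\E Y
 \le C\gamma^mK\ga^{2m}.
\end{align*}
By \eqref{Dbound} and \eqref{unif}, we can fix $\gamma$ so that these two
events contribute at most $1/2$ to $\E\Delta=1$. The remaining event has
probability at most $Q(\gamma K)^2\le C\ga^{2m}$. On it,
$\Delta\le(2K/\gamma)\sum_{\gamma K<k<2K/\gamma}\eta(k)$. Hence, throughout
the epoch,
\begin{equation}\label{mass}
 \sum_{\gamma K<k<2K/\gamma}\eta(k)\ge c\tau/\ga.
\end{equation}

\emph{Step 2: a lower bound for the tail.}
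For every $x$ we have $J(3x/2)\ge2x\bigl(Q(x)-Q(3x/2)\bigr)Q(x)$. So if
$x\ge K$ and $F(x)\ge c\ga$, then $F(3x/2)$ grows at rate at least
$c^{2m}\ga/\tau$ until it reaches $c\ga/2$. Start from $F(K)\ge\ga$ and use
this a bounded number of times, on successive parts of the first half of the
epoch. It follows that $F(2K/\gamma)\ge c\ga$ in the second half. Together
with \eqref{mass}, this shows that in the second half of every epoch
\begin{equation}\label{source}
 A(k)\ge ck\ga^{2m-2}\tau=\frac{ck}{K\ga},\qquad 1\le k\le\gamma K.
\end{equation}

\emph{Step 3: minorization.}
Fix $l$ with $\gamma(3/2)^l\ge1001$. Start the chain $X$ at time $t_i$ from
some $k\in[K_i,1000K_i]$. On $[t_i,t_{i+l+1}]$ the parameters $K,\ga,\tau$ are
comparable to $K_i,\ga_i,\tau_i$. So the jumps of $X$ are a thinning of a
Poisson process in which jumps of size $y$ have rate $CK_i\ga_i^{m-1}q_y$.

By \eqref{bounds}, the jumps of this process of size at most $\kappa K_i$
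have expected sum at most $C\kappa^{1/2}K_i$. Fix $\kappa>0$ so that this is
at most $K_i/2$. The larger jumps are independent of these, and their
expected number is bounded. Thus, with probability at least $c$, the chain
stays in $[K_i,1001K_i]$ until time $t_{i+l+1}$. Now \eqref{duh}, and
\eqref{source} for epoch $i+l$, give
\begin{equation}\label{minor}
 \eta(k,t_i)\ge\frac{c\tau_i}{\ga_iK_i}\,\ett{K_i\le k\le1000K_i}.
\end{equation}
By \eqref{R2}, $\P(K_i<Y\le900K_i)\ge\ga_i^m/2$ at time $t_i$. Hence
\[
 \sum_{K_i\le k\le1000K_i}J(k,t_i)\ge K_i^2\ga_i^{2m}.
\]
So the dual solution on $[0,t_i]$ whose terminal value is the right-hand side
of \eqref{minor} has $\omega\ge c$. It lies below every element of $\cP$.

\emph{Step 4: contraction.}
Suppose that $\cP$ is not empty, and let $i\to\infty$ along a subsequence. By
the Arzel\`a--Ascoli theorem and dominated convergence, we obtain a dual
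solution $\eta^*$ on $[0,\tc)$ that lies below every element of $\cP$. After
multiplying it by a constant at most 1, we may assume that its value of
$\omega$ is some $\omega^*\in(0,1)$. Then
$\eta\mapsto(\eta-\eta^*)/(1-\omega^*)$ maps $\cP$ into itself. For each
$(k,t)$, the diameter $d$ of $\{\eta(k,t):\eta\in\cP\}$ is finite by
\eqref{unif}, and it satisfies $d/(1-\omega^*)\le d$. So $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdiff}\textup{(ii)}]
The parameter $K$ is bounded, because $(2K)^{-\theta}\le F(K)\le s(F)/K$. Let
$\tilde F_n$ be any profile on the segment from $F$ to $F_n$, and let
$R_n\to\infty$. By (i) and dominated convergence, $T(\tilde F_n)\to T(F)$.
Hence also $T_{R_n}(\tilde F_n)\to T(F)$.

The solutions starting from $\tilde F_n$ converge coordinatewise to
$F^0(\cdot,t+\cdot)$. By \eqref{taus} and \eqref{bounds}, their
susceptibilities are uniformly bounded on compact subintervals of
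$[0,T(F))$. By \eqref{WR} and \eqref{taus}, the corresponding dual solutions
$\eta^{R_n}$ satisfy
\[
 W(u)\le C\bigl(T(\tilde F_n)-u\bigr)^{1/2}+o(1).
\]
So every subsequence has a further subsequence that converges
coordinatewise, locally uniformly in time. Using $Q(k)\le(s/k)^m$ and
\eqref{Dbound}, we may pass to the limit in \eqref{dual} and in
$\E\Delta=1$. The limit, shifted in time and extended backwards to time 0,
belongs to $\cP$.

In particular $\cP$ is not empty (take $t=0$ and $F_n=F$). We define $\eta$
to be its unique element. We have then shown that, for each $k$, the gradient
$\eta^R(k,0)$ at a point of the segment tends to $\eta(k,t)$ as
$n,R\to\infty$, uniformly in the point. All these functions are bounded by
$C/k$. Integrate \eqref{grad} along the segment and let $R\to\infty$. For any
fixed $k_0$, the error in the asserted formula is then at most
$(o(1)+C/k_0)\sum_k|D_n(k)|$. This proves (ii).
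\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Spf3}

We first check that $0<\sigma<\infty$. By \eqref{bounds} and $F(x)\le s/x$ we
have $\E(Y_1\wedge Y_2)^2\le CK^2\ga^{2m}$. So \eqref{Dbound} and \eqref{unif}
give $\E\Delta^2\le C\ga^{-2m}\le CK^{2b}$. By \eqref{taus},
$\sum_j\tau_jK_j^{2b}<\infty$, and thus $\sigma<\infty$. Further,
$\E\Delta_t=1$, while $\Delta_t(1,1)=2\eta(1,t)\to0$ as $t\to\tc$. Since
$q_1\ge\mu_1\ge e^{-2mt}$, the variance is positive for $t$ near $\tc$.

Let $p:=\lfloor m/2\rfloor$. We take $m$ so large that $1/p$ and $b$ are at
most $\gd/100$. Let $F_n(\cdot,t)$ be the profile of
$G_{\lfloor nt\rfloor}$, and define
\[
 \norm f_K:=\sum_{k\ge1}\Bigl(\frac1k+\frac1K\Bigr)|f(k)|.
\]
Regularity is stable in this norm.

\begin{lemma}\label{Lstab}
Let $F,\tilde F$ be profiles with $\norm{\tilde F-F}_K\le g^3$, where
$0<g\le1$. Then
\begin{equation}\label{sand}
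 F\bigl((1+g)x\bigr)-2g^2\le\tilde F(x)\le F\bigl(x/(1+g)\bigr)+2g^2.
\end{equation}
Suppose further that $F$ is $(K,B,\gl)$-regular, that $s(F)\le280KF(K)$, and
that $g\le10^{-3}F(K)$. Then both profiles satisfy \eqref{R1} and \eqref{R2}
with the parameters
\[
 K'=K/(1+g),\qquad B'=B/(1+g)^2,\qquad \gl'=\gl-g.
\]
\end{lemma}

\begin{proof}
We have $\int_0^\infty|\tilde F-F|\dd x/x\le g^3$. Averaging over
$[x,(1+g)x]$ and over $[x/(1+g),x]$, and using monotonicity, gives
\eqref{sand}. For $x\le K'$, two applications of \eqref{sand} give
\[
 \tilde F(x)\ge\gl F\bigl((1+g)x/B\bigr)-2g^2\ge\gl\tilde F(x/B')-4g^2.
\]
Also $\tilde F(x)\ge F(K)-2g^2\ge4g$. So
$(1+g)\tilde F(x)\ge\gl\tilde F(x/B')$, which implies \eqref{R1}. Finally,
$s(\tilde F)\le s(F)+Kg^3\le281KF(K)$, which gives \eqref{R2}. The claims for
$F$ are immediate.
\end{proof}

\subsection{Restarting}
Fix an integer $j_0\ge1$. We divide time into \emph{stages} $[t_j,t_{j+1}]$.
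Stage $j$ has a deterministic scale $K_j$, and a \emph{reference solution}
$F^{(j)}$ of \eqref{rate} for which the stage is an epoch of scale $K_j$. Put
$g_j:=(K_j/n)^{1/12}$ and $D:=F_n-F^{(j)}$. We say that the construction
\emph{fails}, and stop everything, as soon as $\norm D_{K_j}>g_j^3$ during
some stage $j$.

For $j<j_0$, the stages are the epochs of $F^0$, and $F^{(j)}=F^0$. For
$j\ge j_0$, we let $F^{(j)}$ be the solution that starts from
$F_n(\cdot,t_j)$ at time $t_j$. We put
\[
 K_j:=\frac{3K_{j-1}}{2(1+g_{j-1})},
\]
and obtain $t_{j+1}$ from Lemma~\ref{Lepoch}. We continue as long as
$K_j\le n^{1-\gd/2}$.

This is well defined for large $n$. Indeed, $g_j\le n^{-\gd/24}$, whereas
$\ga\ge(3n)^{-\theta}$ by \eqref{power}. So if there has been no failure,
Lemmas \ref{Lepoch} and~\ref{Lstab} show that $F_n(\cdot,t_j)$ and
$F^{(j-1)}(\cdot,t_j)$ are regular with common parameters and scale $K_j$.
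Since $\sum_jg_j=o(1)$, the parameters $B$ and $\gl$, which start at $2$ and
$1-\eps$, stay in their permitted ranges.

By \eqref{sand} and $s(F_n)\le s(F^{(j)})+K_jg_j^3$, the profile $F_n$ itself
satisfies \eqref{bounds} until failure, with larger constants. Below,
constants do not depend on $n$, $j$ or $j_0$ unless we say so. We write
$K,\ga,\tau$ for the parameters of the current stage, and $\norm\cdot$ for
$\norm\cdot_K$.

\subsection{The error in one stage}
Let $M:=n^{-1}\sum_{\mathcal C}|\mathcal C|^{p+1}$, summed over the
components. Its expected increase in one step is at most
\[
 Cn^{-1}\E Y^p\,\E Y\le Cn^{-1}K^{p+1}\ga^{2m},
\]
by \eqref{bounds}, $F_n(x)\le s/x$ and $p<m$. A stage has at most $5\tau n$
steps, so it contributes at most $CK^p$. Summing over the stages, the value
$M_j$ of the stopped process at the end of stage $j$ satisfies
\begin{equation}\label{mom}
 \E M_j\le CK_j^p.
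\end{equation}

During stage $j$, write
\[
 F_n(\cdot,t)=F_n(\cdot,t_j)+\int_{t_j}^tJ_n(\cdot,u)\dd u+U(\cdot,t),
\]
where $J_n$ is computed from $F_n$. The error $U$ has three parts.

The first is a martingale $N$. Each step increases $F_n(k)$ by an amount in
$[0,2k/n]$, and $F_n(k)\le M/k^p$. By Doob's inequality and \eqref{mom},
\[
 \E\sup_t|N(k,t)|\le C\sqrt{k/n}\,\bigl(1\wedge(K/k)^{p/2}\bigr).
\]
Summing over $k$ gives $\E\sup_t\norm N\le C\sqrt{K/n}$.

The second part comes from steps in which both selected vertices lie in one
component. A given component of order at most $k$ is selected with
probability at most $mk/n$. So the expected increase of $F_n(k)$ in one step
differs from $J_n(k)/n$ by at most $2mk^2F_n(k/2)^m/n^2$. Over the stage
these errors have total norm at most $C\tau K^2/n\le CK^{1+2b}/n$.

The third part comes from rounding $nt$. Since $J_n(k)\le4kF_n(k/2)^m$, it
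has norm at most $CK/n$. As $K\le n^{1-\gd/2}$, we conclude that
\begin{equation}\label{U}
 \E\sup_t\norm U\le C\sqrt{K/n}.
\end{equation}

By \eqref{diff}, $J_n-J=\bar\cL D$. Here $\bar\cL$ is given by \eqref{L},
with $q$ and $Q$ replaced by their averages over the two profiles, and with
$h$ replaced by a difference quotient
$\bar h\le m\max(F_n,F^{(j)})^{m-1}$. For the weight $w(k):=1/k+1/K$,
\[
 \bar\cL^*w(k)=2\bar h(k)\sum_{v\ge0}\bar Q(v)
 \Bigl(\frac2K+\frac1{k+1+v}\Bigr)\le\frac C\tau\,w(k),
\]
by \eqref{bounds} and \eqref{kernel}. The off-diagonal entries of $\bar\cL$
are non-negative, and its diagonal entries $-2k\bar h(k)$ are $O(K)$. Hence
$\bar\cL$ has operator norm $O(K)$. Moreover $V:=D-U$, which satisfies
$\dot V=\bar\cL V+\bar\cL U$, obeys
\[
 \frac{\mathrm d}{\mathrm dt}\norm V\le\frac C\tau\norm V+CK\norm U.
\]
The stage has length at most $4\tau$, and $K\tau\le CK^{2b}$. By Gronwall's
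inequality, up to and including the time of failure,
\[
 \sup_t\norm D\le C\norm{D(\cdot,t_j)}+CK^{2b}\sup_t\norm U.
\]
For $j\ge j_0$ the first term vanishes. Thus \eqref{U} gives
\begin{equation}\label{Dest}
 \E\sup_t\norm D\le
 \begin{cases}
 C(j_0)\,n^{-1/2},& j<j_0,\\
 CK_j^{2b}\sqrt{K_j/n},& j\ge j_0.
 \end{cases}
\end{equation}
By Markov's inequality, the probability of failure is at most
\[
 C(j_0)\,n^{-1/4}+C\sum_jK_j^{2b}(K_j/n)^{1/4}=o(1).
\]

\subsection{The window}
Suppose that there is no failure. Since $F_n(K_j,t_j)>0$, we have $C_1>K_j$
at time $t_j$. Conversely $C_1^{p+1}\le nM$. By \eqref{mom} and a union bound
over the $O(\log n)$ stages, w.h.p.\ $C_1\le K_jn^{2/p}$ at time $t_j$ for
every $j$.

Let $j(a)$ be the first $j$ with $K_j\ge n^a$. For $\gd\le a\le1-\gd$ we then
have, w.h.p.,
\begin{equation}\label{Sa}
 t_{j(a-3/p)}<S_n(a)/n\le t_{j(a)}.
\end{equation}
By \eqref{taus}, stage $j$ has length between $c_1/K_j$ and $CK_j^{-1+2b}$.
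Summing the upper bounds gives
\[
 S_n(1-\gd)-S_n(a)\le Cn^{1-a+3/p+2b}\le n^{1-a+\gd/2}.
\]
If $a\le1-2\gd$, the whole of stage $j(a)$ lies between $S_n(a)/n$ and
$S_n(1-\gd)/n$. This gives the lower bound, and proves (ii).

\subsection{The central limit theorem}
For $j\ge j_0$, let
\[
 \Theta_j:=t_j+T\bigl(F_n(\cdot,t_j)\bigr)
\]
be the critical time predicted at the start of stage $j$. Let
$j_1:=j(1-\gd)$. By \eqref{Sa} and \eqref{taus}, for
$1/2+\gd\le a\le1-\gd$, w.h.p.
\begin{equation}\label{c1}
 S_n(a)/n=\Theta_{j_1}+O(n^{-1/2-\gd/2}).
\end{equation}

The prediction is constant along a solution of \eqref{rate}, so
$\Theta_j=t_{j+1}+T(F^{(j)}(\cdot,t_{j+1}))$. By Theorem~\ref{Tdiff}(i),
\[
 |\Theta_{j+1}-\Theta_j|\le CK_j^{-9/10}\norm{D(\cdot,t_{j+1})}.
\]
Summing over $j$ and using \eqref{Dest}, we find
\begin{equation}\label{c2}
 \E\bigl[\sqrt n\,|\Theta_{j_1}-\Theta_{j_0}|;\ \text{no failure}\bigr]
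 \le CK_{j_0}^{-1/3}.
\end{equation}

It remains to study $\Theta_{j_0}$. The time $t^*:=t_{j_0}$ is deterministic.
On $[0,t^*]$ we have $D=F_n-F^0$, and
$\sup_t\sum_k|D(k,t)|=O_{\mathrm p}(n^{-1/2})$ by \eqref{Dest}. So
Theorem~\ref{Tdiff}(ii) gives
\begin{equation}\label{c3}
 \Theta_{j_0}-\tc=-\sum_k\eta(k,t^*)D(k,t^*)+o_{\mathrm p}(n^{-1/2}).
\end{equation}

Let $\eta_R$ be the dual solution on $[0,t^*]$ with terminal value
$\eta(k,t^*)\ett{k<R}$, and define $\Delta^R$ from it by \eqref{Delta}.
Replacing $\eta$ by $\eta_R$ changes the sum in \eqref{c3} by at most
$CR^{-1}\sum_k|D(k,t^*)|$.

For fixed $R$ only finitely many coordinates are involved, and their drift is
a polynomial up to an error $O(n^{-2})$ per step. Since
$-\dot\eta_R=\cL^*\eta_R$, the linear terms cancel in the drift of
$\sum_k\eta_R(k,t)D(k,t)$. The remaining terms are $O(n^{-2})$ or quadratic
in $D$, and their total is $O_{\mathrm p}(1/n)$. Up to this error, the sum at
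time $t^*$ is therefore the final value of a martingale.

By \eqref{jump}, the increment of this martingale at time $t$ is
$n^{-1}\Delta^R_t(Y_1,Y_2)$ minus its conditional mean. The only exception is
when both selected vertices lie in one component of order less than $R$,
which has probability $O(1/n)$. The function $\Delta^R_t$ is bounded and
depends only on $Y_1\wedge R$ and $Y_2\wedge R$. So the conditional variances
converge, and the martingale central limit theorem \cite[Corollary 3.1]{HH}
gives
\[
 \sqrt n\sum_k\eta_R(k,t^*)D(k,t^*)\overset{\mathrm d}{\longrightarrow}
 N\Bigl(0,\int_0^{t^*}\Var\Delta^R_t(Y_1,Y_2)\dd t\Bigr).
\]
As $R\to\infty$, $\eta_R$ increases to $\eta$, and the variances converge by
\eqref{Dbound}. Hence $\sqrt n(\Theta_{j_0}-\tc)$ is asymptotically normal,
with mean 0 and variance $\int_0^{t^*}\Var\Delta_t(Y_1,Y_2)\dd t$.

Finally, let $j_0\to\infty$. This variance tends to $\sigma^2$, and the bound
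in \eqref{c2} tends to 0. Since $S_n(a)$ does not depend on $j_0$, \eqref{c1}
yields (i). \qed

\end{document}
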